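\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\begin{document}

\title{Undominated Guarantees in Fair Division:\\ mixed, good or bad manna}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non atomic manna is divided between $n$ agents whose utilities are continuous but otherwise arbitrary. Bogomolnaia and Moulin proved that every agent can be guaranteed her minMax utility. For every $n$ we raise this Guarantee to an undominated one, which cannot be increased at one utility without being decreased at another. It can be chosen to give one prescribed utility any level strictly between its minMax and Maxmin. If shares must be intervals, an elementary anonymous rule with $n-1$ cuts implements an undominated Guarantee above minMax.

We characterise the undominated Guarantees for two agents, and their pointwise limits for three or more. For monotone utilities the Bid \& Choose Guarantees were conjectured to be undominated. This fails for every $n\geq 3$, and we find the correct formula.
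\end{abstract}

\section{Introduction and the punchlines}

When $n$ agents own a manna $\Omega$ in common, each of them may ask how well off she is sure to be, whatever the tastes of the others. Bogomolnaia and Moulin (\cite{BM}) formalise the answer as a \textit{Fair Guarantee}: a level $\Gamma(u)$ is attached to each utility function $u$, in such a way that any $n$ agents can reach their levels simultaneously. In their model the manna is non atomic and utilities are only assumed to be bounded and continuous. They need not be additive, monotone, or of constant sign.

Two benchmarks frame the discussion. With $(S_i)$ ranging over the $n$-partitions of $\Omega$,
\[
minMax(u)=\inf_{(S_i)}\max_i u(S_i)\ ;\qquad Maxmin(u)=\sup_{(S_i)}\min_i u(S_i).
\]
The main theorem of \cite{BM} says that $minMax$ is a Fair Guarantee. Every Fair Guarantee lies below $Maxmin$, which is itself infeasible. The best one can hope for is then an \textit{undominated} Fair Guarantee, one that lies below no other. The paper \cite{BM} ends by asking for a description of these, and by conjecturing that its Bid \& Choose Guarantees are undominated when utilities are monotone.

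The opening example of \cite{BM} shows how much $minMax$ can waste. Ann and Bob share $10$ units of one commodity, with $u_A(x)=x(12-x)$ and $u_B(x)=x(x-6)$. Their $minMax$ levels are $20$ and $-5$. The rule described next still gives every conceivable agent at least her $minMax$, and it guarantees Bob $0$, his $Maxmin$.\smallskip

In the \textit{Two Way Knife} rule each agent first says whether she is hungry. If some are, they alone divide the manna by the usual moving knife for goods. If nobody is, all agents divide it by the moving knife for bads. Theorem 1 in Section 4 shows that, for arbitrary continuous utilities, this rule implements an explicit Guarantee above $minMax$. The rule is anonymous and makes $n-1$ cuts, so it applies in the interval model, which the theorem of \cite{BM} does not cover. In that model its Guarantee is undominated.

If all measurable shares are allowed, there are many more ways to improve a Guarantee, and optimality is harder to reach. Zorn's Lemma does not settle the matter: the set of shares is not compact, and some Fair Guarantees lie below no undominated one (Remark 2).

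Our main result, Theorem 2 in Subsection 5.3, is that \textit{in the full model of \cite{BM}, for every $n$, there is an undominated Fair Guarantee above $minMax$}. Moreover, at any one utility it can be made to take any value strictly between $minMax$ and $Maxmin$. The proof places in the manna a continuum of copies of one compact division problem, so that shares from different copies always overlap. In each copy we attach a score to the set of shares an agent would accept. Her Guarantee is the utility level at which her average score changes sign.

The same construction describes the whole family of undominated Guarantees (Theorem 3 in Subsection 5.4). For two agents they are the Fair Guarantees satisfying one duality equation. For $n\geq3$ three simple conditions characterise their pointwise limits. In particular, being undominated is far from implying the $minMax$ bound: some undominated Guarantees promise almost nothing to an agent with additive utility.

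Theorem 4 in Section 6 turns to the conjecture. It is false for every $n\geq3$, for good and for bad manna, because an agent gains by adapting her bids to the shares already taken. For regular utilities, which include those of the cake-cutting and microeconomic models, adaptive bidding yields the only undominated Guarantee above the Bid \& Choose one, and the conjecture is true for $n=2$.

\section{Relevant literature}

The proof of the $minMax$ theorem in \cite{BM} combines Kuhn's $n$-person Divide and Choose (\cite{Kuh}; see also \cite{AS}) with the equipartition theorem of Avvakumov and Karasev (\cite{AK2}), which rests on equivariant topology. Under that rule only the first Divider can secure more than $minMax$. An Envy-free partition also meets the $minMax$ bound. One made of intervals exists if all utilities have the same constant sign (\cite{Str}, \cite{Su}), or if $n$ is a prime power (\cite{AK1}). We use none of these existence theorems. The two halves of our rule are the classical procedure of Dubins and Spanier (\cite{DS}) and its version for bads; what is new is their combination and its analysis without monotonicity. The matching step in our Appendix is Kuhn's.

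Undominated guarantees have been studied in other models: indivisible goods (\cite{BF}), voting (\cite{BHM}), and commons with transferable utility (\cite{BM2}). In \cite{BHM} a symmetry condition characterises the maximal two agent guarantees, much as in our Theorem 3. Equation (\ref{conj}) below is the analogue for our scores of tightness in \cite{BM2}. We solve it by averaging a function with its conjugate, a standard device in symmetric optimal transport (see e.g. \cite{DGN}, \cite{Moa}). The quantile shares of \cite{BFHN} are an earlier instance of a guarantee defined by a threshold on an average over partitions.

For additive utilities, and for convex preferences over commodities, $Maxmin$ is feasible and so is the only undominated Guarantee (see \cite{BM}). We know of no earlier undominated Guarantee in the domain of all continuous utilities.

\section{Non atomic fair division}

\subsection{Basic definitions}

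The model is that of \cite{BM}, and $n\geq2$ is fixed. The manna $\Omega$ is a bounded measurable subset of a Euclidean space, of Lebesgue measure $|\Omega|>0$. Shares are its measurable subsets, and all relations between sets are understood up to null sets. The set $\mathcal B$ of shares carries the metric $\delta(S,T)=|S\triangle T|$. A partition is a list of $n$ disjoint, possibly empty, shares covering $\Omega$.

The domain $\mathcal D$ consists of the bounded continuous functions $u:\mathcal B\to\mathbb R$ with $u(\varnothing)=0$. Its weakly increasing and weakly decreasing members form $\mathcal M^+$ and $\mathcal M^-$.

A \textit{moving knife} $\kappa$ is a continuous, strictly increasing path of shares $K(t)$ from $K(0)=\varnothing$ to $K(1)=\Omega$. We fix one. For $x\leq y$ we call $I(x,y)=K(y)\setminus K(x)$ an \textit{interval} and write $u(x,y)$ for its utility. Let $\Upsilon$ be the simplex of sequences $0=t_0\leq t_1\leq\dots\leq t_n=1$. Each $t\in\Upsilon$ defines an \textit{interval partition}, with \textit{cells} $I(t_{j-1},t_j)$. In the \textit{interval model} only intervals are allowed as shares. Unless we mention that model, shares are unrestricted.

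\subsection{Undominated Guarantees}

\textbf{Definition 1} \textit{A Fair Guarantee in a domain $\mathcal D^*\subseteq\mathcal D$ is a map $\Gamma:\mathcal D^*\to\mathbb R$ such that any $u_1,\dots,u_n\in\mathcal D^*$ admit a partition with $u_i(S_i)\geq\Gamma(u_i)$ for all $i$. It is undominated if no other Fair Guarantee $\Gamma'$ in $\mathcal D^*$ satisfies $\Gamma'\geq\Gamma$.}\smallskip

The domain is $\mathcal D$ unless stated otherwise. A rule \textit{implements} $\Gamma$ if an agent with utility $u$ has a strategy that secures $\Gamma(u)$ against all moves of the others.

We say that $\Gamma$ \textit{blocks} the level $\lambda$ at $u$ if there are $v_2,\dots,v_n\in\mathcal D^*$ such that, for every partition,
\[
v_i(S_i)\geq\Gamma(v_i)\text{ for all }i\geq2\quad\Longrightarrow\quad u(S_1)<\lambda .
\]

\textbf{Lemma 1} \textit{If $\Gamma$ blocks $\lambda$ at $u$, every Fair Guarantee $\Gamma'\geq\Gamma$ has $\Gamma'(u)<\lambda$. So a Fair Guarantee that blocks every $\lambda>\Gamma(u)$ at every $u$ is undominated.}\smallskip

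\textbf{Proof.} Apply the feasibility of $\Gamma'$ to $(u,v_2,\dots,v_n)$. $\blacksquare$\smallskip

For a non empty closed set $B\subseteq\mathcal B$ put
\[
v_B(S)=\delta(\varnothing,B)-\delta(S,B).
\]
This utility is in $\mathcal D$ and is maximal exactly on $B$. We say that $\Gamma$ \textit{grants} $B$ if $\Gamma(v_B)\geq\max v_B$. An agent with utility $v_B$ must then receive a share in $B$.

\section{The Two Way Knife rule}

\textbf{Definition 2} \textit{Each agent first declares whether she is hungry. If someone is, the hungry agents are active and the others get $\varnothing$. If nobody is, all agents are active. The knife starts at $x=0$.}

\textit{While two or more agents are active, each of them bids a point of $[x,1]$. The lowest bid wins if someone was hungry, and the highest bid wins otherwise; ties are broken arbitrarily. The winner, with bid $y$, leaves with $I(x,y)$, and the knife moves to $y$. The last active agent gets $I(x,1)$.}\smallskip

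Define
\begin{align*}
G^+(u)&=\min_{t\in\Upsilon}\ \max\Big\{u(t_{n-1},1),\ \max_{1\leq j<n}\ \max_{t_{j-1}\leq y\leq t_j}u(t_{j-1},y)\Big\},\\
G^-(u)&=\min_{t\in\Upsilon}\ \max_{1\leq j\leq n}\ \max_{t_j\leq y\leq1}u(t_{j-1},y),\\
\Gamma^\kappa(u)&=\min\{G^+(u),G^-(u)\}.
\end{align*}
In both formulas we minimise a continuous function of $t$. Clearly $G^+(u)\geq0$ and $G^-(u)\geq u(\Omega)$. Putting all cuts at $0$ for $G^+$, and at $1$ for $G^-$, shows that both are at most $\max\{0,u(\Omega)\}$. Hence $\Gamma^\kappa(u)$ equals $G^+(u)$ if $u(\Omega)\geq0$, and $G^-(u)$ if $u(\Omega)\leq0$.\smallskip

\textbf{Theorem 1}

\noindent $i)$ \textit{The Two Way Knife rule implements $\Gamma^\kappa$ in $\mathcal D$, and}
\begin{equation}
\Gamma^\kappa(u)\ \geq\ \min_{t\in\Upsilon}\max_j u(t_{j-1},t_j)\ \geq\ minMax(u). \label{above}
\end{equation}

\noindent $ii)$ \textit{In the interval model $\Gamma^\kappa$ is undominated.}

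\noindent $iii)$ \textit{With unrestricted shares, $\Gamma^\kappa$ is undominated if $n=2$. For any $n$, a Fair Guarantee above $\Gamma^\kappa$ agrees with it at every $u$ that is monotone or has $u(\Omega)\geq0$.}\smallskip

\textbf{Proof.} \textit{Statement} $i)$. All the cells appear in the maxima defining $G^\pm$, which gives (\ref{above}). Fix $u$, put $\gamma=\Gamma^\kappa(u)$, and let $V_1=\{x:u(x,1)\geq\gamma\}$.

\textit{Case $\gamma>0$.} Our agent declares herself hungry. At position $x$ she bids the smallest $y$ with $u(x,y)\geq\gamma$. Define
\[
V_{k+1}=\{x:\text{ for some }y\geq x,\ u(x,y)\geq\gamma\text{ and }[x,y]\subseteq V_k\}.
\]
These sets are closed, decrease in $k$, and do not contain $1$. Suppose that $k+1$ agents are active at $x\in V_{k+1}$. Either she wins and gets at least $\gamma$, or the knife stops weakly before her bid, hence in $V_k$. So it is enough to prove $0\in V_n$.

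We claim that if $x\notin V_k$, there are $x=t_0\leq\dots\leq t_k=1$ with $u(t_{k-1},1)<\gamma$, and with $u(t_{j-1},y)<\gamma$ whenever $j<k$ and $t_{j-1}\leq y\leq t_j$. This is clear for $k=1$. Let $x\notin V_{k+1}$. If $u(x,y)<\gamma$ for all $y$, take $t_1=1$. Otherwise the smallest $y$ with $u(x,y)\geq\gamma$ exceeds $x$, and $[x,y]\not\subseteq V_k$. As $V_k$ is closed we can take $t_1\in[x,y)\setminus V_k$. In both cases the induction hypothesis at $t_1$ completes the sequence. Thus $0\notin V_n$ would give $G^+(u)<\gamma$, which is false.

\textit{Case $\gamma\leq0$.} She declares herself not hungry. If someone else is hungry, she gets utility $0\geq\gamma$. Otherwise she bids the largest $y$ with $u(x,y)\geq\gamma$, which exists since $u(x,x)=0$. Now define
\[
V_{k+1}=\{x:\text{ for some }y\geq x,\ u(x,y)\geq\gamma\text{ and }[y,1]\subseteq V_k\}.
\]
These sets are closed and contain $1$. If she loses at $x\in V_{k+1}$, the knife stops weakly after her bid, hence in $V_k$. Again it is enough to prove $0\in V_n$.

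If $x\notin V_{k+1}$ and $y$ is her bid at $x$, then $[y,1]\not\subseteq V_k$. So $y<1$ and there is $t_1\in(y,1]\setminus V_k$. We have $u(x,y')<\gamma$ for all $y'\geq t_1$. Iterating, $0\notin V_n$ would give $G^-(u)<\gamma$, which is false.\smallskip

\textit{Statements} $ii)$ \textit{and} $iii)$. Let $\lambda>\Gamma^\kappa(u)$. We try to block $\lambda$ with $n-1$ copies of one utility $v_B$.

\textit{Case $G^+(u)<\lambda$.} By continuity, the maximum in the definition of $G^+(u)$ is below $\lambda$ at some strictly increasing $t\in\Upsilon$. Let
\[
B=\{I(x,t_j):1\leq j\leq n,\ 0\leq x\leq t_{j-1}\}.
\]
As $\Omega\in B$ we have $G^-(v_B)=\max v_B$. Given $s\in\Upsilon$, let $j\geq1$ be the first index with $s_j\geq t_j$. Then $s_{j-1}\leq t_{j-1}$, so $I(s_{j-1},t_j)$ is in $B$, and it appears in the maximum defining $G^+$ at $s$. Hence $\Gamma^\kappa$ grants $B$.

A member of $B$ with index $j$ contains the $j$-th cell of $t$. So $n-1$ disjoint members have distinct indices, and exactly one index $j$ is missing. Each of them is exactly its cell, except that the one with index $j+1$ may extend into cell $j$. What they leave is $I(t_{j-1},y)$ with $y\leq t_j$ if $j<n$, and $I(t_{n-1},1)$ if $j=n$. This is worth less than $\lambda$ to $u$. So $\lambda$ is blocked in both models.

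\textit{Case $G^-(u)<\lambda$.} Choose a strictly increasing $t$ in the same way for $G^-$, and let
\[
B=\{I(0,t_1)\}\cup\{I(x,t_j):2\leq j\leq n,\ t_{j-1}\leq x\leq t_j\}.
\]
As $\varnothing\in B$ we have $G^+(v_B)=0=\max v_B$. Given $s\in\Upsilon$, let $j\geq1$ be the first index with $s_j\leq t_j$. Then $I(s_{j-1},t_j)$ is in $B$ and appears in the maximum defining $G^-$ at $s$. Hence $\Gamma^\kappa$ grants $B$.

The share $S$ left by $n-1$ disjoint members of $B$ contains a whole cell, and it meets each cell in a possibly empty initial part. If $S$ is an interval, it is therefore $I(t_{j-1},y)$ for some $j$ and some $y\geq t_j$, so $u(S)<\lambda$. This covers the interval model, and also the case $n=2$, where $S$ is always an interval. If $u$ is decreasing, $u(S)<\lambda$ because $S$ contains a cell.

Finally the first case applies whenever $u(\Omega)\geq0$. Lemma 1 gives $ii)$ and $iii)$. $\blacksquare$\smallskip

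We record a consequence. For every $u\in\mathcal D$ and $\lambda\in\mathbb R$,
\begin{equation}
\text{some interval partition has all cells worth}\geq\lambda\text{, or all cells worth}<\lambda. \label{mono}
\end{equation}
If $\lambda\leq\Gamma^\kappa(u)$, run the rule with $n$ copies of $u$. If $\lambda>\Gamma^\kappa(u)$, use (\ref{above}).

\section{Undominated Guarantees with unrestricted shares}

\subsection{Menus and scores}

We work first with an auxiliary manna. Fix an integer $N\geq1$, let $X$ be the plane with the standard Gaussian measure, and let
\[
E=\{1,\dots,n\}^N\times X^{n-1}
\]
carry the product probability $P$, uniform on the first factor. Events are taken modulo null sets, with the metric $P(S\triangle T)$. Let $C_{kj}$ be the event that the $k$-th of the first $N$ coordinates equals $j$, and let $\mathcal C$ be the set of these $nN$ events. Disjoint members of $\mathcal C$ have the same $k$. So the complement of the union of $n-1$ disjoint members of $\mathcal C$ is in $\mathcal C$.\smallskip

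\textbf{Definition 3} \textit{A menu is a compact set $Y\supseteq\mathcal C$ of events of probability $1/n$ that contains the complement of the union of any $n-1$ disjoint members of $Y$.}

\textit{A demand is a closed, possibly empty, subset of $Y$. Demands $A_1,\dots,A_n$ are compatible if $E$ has a partition with $T_i\in A_i$ for all $i$.}

\textit{A score is a real function $w$ on demands such that $w\geq1-n$, $w(\mathcal C)\geq1$, and}
\[
\textstyle\sum_iw(A_i)\leq0\quad\textit{whenever }A_1,\dots,A_n\textit{ are incompatible.}
\]

\textbf{Lemma 2} \textit{Every score $w_0$ lies below a score $w$ such that, for all demands $A$,}
\begin{equation}
w(A)=-\sup\Big\{\sum_{i=2}^nw(B_i):\ A,B_2,\dots,B_n\textit{ are incompatible}\Big\}. \label{conj}
\end{equation}
\textit{This score is bounded and weakly increasing, and}
\begin{equation}
w(A)\geq1\textit{ if }A\supseteq\mathcal C\ ;\qquad w(A)=1-n\textit{ if }A\cap\mathcal C=\varnothing. \label{ends}
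\end{equation}

\textbf{Proof.} Any demand is incompatible with $n-1$ empty ones, so every score is at most $(n-1)^2$. For a score $w$ let $w^*(A)$ be the right hand side of (\ref{conj}). It is finite and at least $w(A)$. The function $w'=\frac{n-1}{n}w+\frac1nw^*$ is again a score, because for incompatible demands
\[
\sum_iw'(A_i)=\frac1n\sum_i\Big(w^*(A_i)+\sum_{j\neq i}w(A_j)\Big)\leq0 .
\]
The sequence $w_{m+1}=w_m'$ thus increases to a score $w$. From $w\geq w_m$ we get $w^*\leq w_m^*=nw_{m+1}-(n-1)w_m$, and in the limit $w^*\leq w$. This proves (\ref{conj}).

By (\ref{conj}) $w$ is increasing, which gives the first half of (\ref{ends}). If $A\cap\mathcal C=\varnothing$ then $A,\mathcal C,\dots,\mathcal C$ are incompatible, which gives the second. $\blacksquare$

\subsection{From a score to a Guarantee}

A \textit{tour} is a continuous path $a\mapsto(\Pi_1(a),\dots,\Pi_N(a))$, $0\leq a\leq1$, of $N$-tuples of partitions of $\Omega$ that visits $(\Pi,\dots,\Pi)$ for every interval partition $\Pi$. A Peano curve onto $\Upsilon$ provides a tour. Any two partitions are joined by a path: at time $t$ use one of them inside $K(t)$ and the other outside. So a tour can also be made to visit finitely many prescribed $N$-tuples.

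We now copy $E$ into $\Omega$ once for each point $z=(a,r)$ of the square $Z=[0,1]^2$.\smallskip

\textbf{Lemma 3} \textit{For every tour there are maps $\phi_z$, $z\in Z$, from events of $E$ to shares of $\Omega$, preserving unions and complements, such that:}

\noindent $i)$ \textit{$\phi_z(T)$ is jointly continuous in $(z,T)$;}

\noindent $ii)$ \textit{$\phi_{(a,0)}(C_{kj})$ is the $j$-th share of $\Pi_k(a)$;}

\noindent $iii)$ \textit{if $z=(a,r)$ and $z'=(a',r')$ have $r,r'>0$, if $T,T'$ are not null, and if $\phi_z(T)$ and $\phi_{z'}(T')$ are disjoint, then $z=z'$ and $T,T'$ are disjoint.}\smallskip

\textbf{Proof.} After normalisation $\Omega$ is a non atomic probability space. So it carries independent random variables $U,\xi_0,\xi_1,\xi_2,\mathbf x$, where $U$ is uniform on $[0,1]$, each $\xi_i$ is standard Gaussian, and $\mathbf x$ has the law of $X^{n-1}$. Fix a measurable map $\psi:\mathbb R\to E$ carrying the standard Gaussian law to $P$. For $\omega\in\Omega$ let $\ell_a(\omega)\in\{1,\dots,n\}^N$ list the indices of the shares containing $\omega$ in $\Pi_1(a),\dots,\Pi_N(a)$. Put
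\[
g_z=\frac{\xi_0+a\xi_1+r\xi_2}{\sqrt{1+a^2+r^2}},\qquad
f_z=\begin{cases}\psi(g_z)&\text{if }U<r,\\(\ell_a,\mathbf x)&\text{if }U\geq r,\end{cases}
\qquad\phi_z(T)=f_z^{-1}(T).
\]
Statement $ii)$ is clear. The law of $\psi(g_z)$ is $P$, and that of $(\ell_a,\mathbf x)$ is at most $n^NP$. So $\phi_z$ is well defined modulo null sets, and is Lipschitz in $T$ uniformly in $z$.

For fixed $T$, the share $\phi_z(T)$ is a fixed Boolean combination of the sets $\{U<r\}$, $\{\ell_a=\ell\}$, $\{(\ell,\mathbf x)\in T\}$ and $\{g_z\in L\}$, where $\ell$ runs over $\{1,\dots,n\}^N$ and $L=\psi^{-1}(T)$. Each of these is continuous in $z$. For the last one this is clear if $L$ is a finite union of intervals, and it follows in general by approximation, since all the $g_z$ have the same law. This proves $i)$.

If $z\neq z'$, the vector $(g_z,g_{z'})$ has a positive density on $\mathbb R^2$ and is independent of $U$. So $\phi_z(T)$ and $\phi_{z'}(T')$ overlap in positive measure inside $\{U<\min(r,r')\}$. If $z=z'$, their intersection has probability at least $rP(T\cap T')$. This proves $iii)$. $\blacksquare$\smallskip

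Fix a menu $Y$, a score $w$ satisfying (\ref{conj}), a tour, and a probability $\nu$ on $Z$ with a positive density. For $u\in\mathcal D$ define
\[
A_u(z,\lambda)=\{T\in Y:u(\phi_z(T))\geq\lambda\},\qquad
F_u(z,\lambda)=\inf_{\mu<\lambda}w(A_u(z,\mu)).
\]
Thus $A_u(z,\lambda)$ is the demand, in copy $z$, of an agent who insists on the level $\lambda$. The function $F_u$ is bounded, decreases weakly in $\lambda$, and is at least $w(A_u(z,\lambda))$.

The function $u(\phi_z(T))$ is uniformly continuous on the compact set $Z\times Y$. So for all $\mu<\lambda$ there is $\eta>0$ such that
\begin{equation}
\|z-z'\|\leq\eta\ \Longrightarrow\ A_u(z',\lambda)\subseteq A_u(z,\mu)\ \text{ and }\ F_u(z',\lambda)\leq F_u(z,\mu). \label{near}
\end{equation}
(The inequality follows from the inclusion applied to $\mu$ and an intermediate level.) Since $F_u(z,\lambda)=\inf_{\mu<\lambda}F_u(z,\mu)$, it follows that $F_u$ is upper semicontinuous in $z$. We can therefore set
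\[
W_u(\lambda)=\int_ZF_u(z,\lambda)\,d\nu(z),\qquad
\Gamma_\nu(u)=\sup\{\lambda:W_u(\lambda)>0\}.
\]
By (\ref{ends}) the number $\Gamma_\nu(u)$ lies between $\inf u$ and $\sup u$.\smallskip

\textbf{Proposition 1}

\noindent $i)$ \textit{$W_u(\lambda)>0$ if $\lambda<\Gamma_\nu(u)$, and $W_u(\lambda)<0$ if $\lambda>\Gamma_\nu(u)$.}

\noindent $ii)$ \textit{$\Gamma_\nu$ is a Fair Guarantee in $\mathcal D$.}

\noindent $iii)$ \textit{$\Gamma_\nu$ is undominated.}\smallskip

\textbf{Proof.} \textit{Statement} $i)$. As $W_u$ decreases weakly, it is enough to rule out $W_u(\lambda_1)=W_u(\lambda_2)=0$ with $\lambda_1<\lambda_2$. In that case $F_u(z',\lambda_1)=F_u(z',\lambda_2)$ for $\nu$-almost all $z'$, hence on a dense set $Z'$. Fix $\lambda\in(\lambda_1,\lambda_2)$. By (\ref{near}) there is $\eta>0$ such that
\[
F_u(z',\lambda_2)\leq F_u(z,\lambda)\leq F_u(z',\lambda_1)\quad\text{whenever }\|z-z'\|\leq\eta .
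\]
So $F_u(\cdot,\lambda)$ is constant on the $\eta$-ball around each point of $Z'$. As $Z$ is connected, it is constant on all of $Z$, and the constant is $W_u(\lambda)=0$.

But the tour visits $(\Pi,\dots,\Pi)$ at some time $a$, where $\Pi$ is given by (\ref{mono}). By Lemma 3 $ii)$ and (\ref{ends}), $F_u((a,0),\lambda)$ is then at least $1$ or equal to $1-n$. This is a contradiction.\smallskip

\textit{Statement} $ii)$. Fix $u_1,\dots,u_n$ and $\varepsilon>0$, and write $\gamma_i=\Gamma_\nu(u_i)$. Since $\sum_iW_{u_i}(\gamma_i-\varepsilon)>0$, some $z$ has $\sum_iF_{u_i}(z,\gamma_i-\varepsilon)>0$. The demands $A_{u_i}(z,\gamma_i-2\varepsilon)$ then have a positive total score, so they are compatible. This gives a partition $(T_i)\in Y^n$ of $E$ with $u_i(\phi_z(T_i))\geq\gamma_i-2\varepsilon$ for all $i$.

Let $\varepsilon\to0$ and take a limit point in the compact set $Z\times Y^n$. There $(\phi_z(T_i))$ is a partition of $\Omega$ giving each agent at least $\gamma_i$.\smallskip

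\textit{Statement} $iii)$. Let $\lambda>\Gamma_\nu(u)$, and pick $\Gamma_\nu(u)<\mu<\mu'<\lambda$. Cut $Z$ into small squares $Q$ with centres $z_Q$, and put $A_Q=A_u(z_Q,\mu')$. If the squares are small enough, (\ref{near}) gives
\begin{equation}
A_u(z,\lambda)\subseteq A_Q\subseteq A_u(z,\mu)\quad\text{for all }z\in Q. \label{sandwich}
\end{equation}
Hence $\sum_Q\nu(Q)w(A_Q)\leq W_u(\mu)<0$. By (\ref{conj}) we can choose demands $B_{Q2},\dots,B_{Qn}$ such that $A_Q,B_{Q2},\dots,B_{Qn}$ are incompatible for each $Q$, and
\[
c:=\sum_Q\nu(Q)\sum_{i=2}^nw(B_{Qi})>0 .
\]

We share this surplus equally between $n-1$ opponents, numbered $2,\dots,n$. Cut each $Q$ into $n-1$ rectangles of equal $\nu$-measure. On these rectangles assign the demands $B_{Q2},\dots,B_{Qn}$ to the opponents in the $n-1$ cyclic orders. Each opponent then has average score $c/(n-1)$. Next replace each rectangle by a slightly smaller closed rectangle in its interior, and give all opponents the empty demand outside the new rectangles. Write $B_i(z)$ for the demand of opponent $i$ at $z$. As $w$ is bounded, we still have $\int w(B_i(z))\,d\nu>0$ for each $i$.

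The set $\widehat B_i=\{\phi_z(T):z\in Z,\ T\in B_i(z)\}$ is compact. It is not empty, because the empty demand has a negative score. The utility $v=v_{\widehat B_i}$ has $A_v(z,\max v)\supseteq B_i(z)$ for all $z$, so $W_v(\max v)>0$. Thus $\Gamma_\nu$ grants each $\widehat B_i$.

Consider a partition of $\Omega$ with $S_i=\phi_{z_i}(T_i)$ and $T_i\in B_i(z_i)$ for $i\geq2$. The new rectangles avoid the edge $r=0$. So by Lemma 3 $iii)$ all the $z_i$ equal one point $z$, interior to some square $Q$, and the $T_i$ are disjoint. The complement $T_1$ of their union is in $Y$, and $S_1=\phi_z(T_1)$. Incompatibility forces $T_1\notin A_Q$, so $u(S_1)<\lambda$ by (\ref{sandwich}). Hence $\lambda$ is blocked, and Lemma 1 applies. $\blacksquare$

\subsection{An undominated Guarantee above minMax}

Call a demand \textit{unavoidable} if it contains at least one part of every partition of $E$ into $n$ members of $Y$.\smallskip

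\textbf{Lemma 4} \textit{For $N=1$ there is a menu in which $n$ demands are compatible as soon as each of them is unavoidable or contains $\mathcal C$.}\smallskip

The proof is deferred to the Appendix.\smallskip

\textbf{Theorem 2}

\noindent \textit{Let the manna $\Omega$ and the number $n\geq2$ be arbitrary.}

\noindent $i)$ \textit{There is an undominated Fair Guarantee $\Gamma$ in $\mathcal D$ such that $\Gamma(u)\geq minMax(u)$ for all $u\in\mathcal D$.}

\noindent $ii)$ \textit{If $u_0\in\mathcal D$ and $minMax(u_0)<\lambda_0<Maxmin(u_0)$, it can be chosen so that $\Gamma(u_0)=\lambda_0$.}\smallskip

\textbf{Proof.} \textit{Statement} $i)$. Take the menu of Lemma 4 and put
\[
w_0(A)=\begin{cases}1&\text{if }A\supseteq\mathcal C,\\0&\text{if }A\not\supseteq\mathcal C\text{ and }A\text{ is unavoidable},\\1-n&\text{otherwise.}\end{cases}
\]
Among $n$ incompatible demands at least one has the value $1-n$, so $w_0$ is a score. Raise it to $w$ by Lemma 2, and apply Proposition 1 with any tour and any $\nu$.

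Let $\lambda=minMax(u)$. As $\phi_z$ sends partitions to partitions, every demand $A_u(z,\lambda)$ is unavoidable. So $W_u(\lambda)\geq0$, and $\Gamma_\nu(u)\geq\lambda$ by Proposition 1 $i)$.\smallskip

\textit{Statement} $ii)$. In some partition all shares are worth more than $\lambda_0$ to $u_0$, and in another all are worth less. Choose a tour visiting both. By Lemma 3 and (\ref{ends}), the bounded function $F_{u_0}(\cdot,\lambda_0)$ is at least $1$ on one non empty open subset of $Z$, and equals $1-n$ on another. So $W_{u_0}(\lambda_0)$ is positive for one positive density and negative for another. It vanishes for a mixture $\nu$ of the two, and then $\Gamma_\nu(u_0)=\lambda_0$. $\blacksquare$\smallskip

To implement this Guarantee, ask the agents for their utilities and select a partition meeting the corresponding levels. A truthful report secures $\Gamma(u)$.

\subsection{The family of undominated Guarantees}

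\textbf{Lemma 5} \textit{Let $\Gamma$ be an undominated Fair Guarantee in $\mathcal D$, and let $\lambda>\Gamma(u)$.}

\noindent $i)$ \textit{For every $v\in\mathcal D$ some share $S$ has $v(S)\geq\Gamma(v)$ and $u(S)<\lambda$.}

\noindent $ii)$ \textit{There are two disjoint shares both worth less than $\lambda$ to $u$.}\smallskip

\textbf{Proof.} We show that otherwise $\Gamma(u)$ could be raised to $\lambda$. If $i)$ fails for some $v$, serve each agent with utility $u$ as if her utility were $v$.

Suppose $ii)$ fails, and let $k$ agents have utility $u$. If $k=n$, note that $\lambda\leq minMax(u)$ and use Theorem 1. If $k<n$, pick another agent, with utility $v$, and take a partition meeting $\Gamma$ at the profile where the $k$ copies of $u$ are replaced by $v$. This reserves $k+1$ shares worth at least $\Gamma(v)$ to $v$. Let the $k$ agents choose among them in turn. Each faces at least two shares, so she finds one worth at least $\lambda$. The agent with utility $v$ takes the last one. $\blacksquare$\smallskip

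Define the dual utility $u^*(S)=u(\Omega)-u(\Omega\setminus S)$, and note that $u^{**}=u$. Call $\Gamma:\mathcal D\to\mathbb R$ a \textit{pointwise limit} of undominated Fair Guarantees if, for every finite set of utilities and every $\varepsilon>0$, some undominated Fair Guarantee in $\mathcal D$ is within $\varepsilon$ of $\Gamma$ on that set.\smallskip

\textbf{Theorem 3}

\noindent $i)$ \textit{For $n=2$, a Fair Guarantee $\Gamma$ in $\mathcal D$ is undominated if and only if}
\[
\Gamma(u)+\Gamma(u^*)=u(\Omega)\quad\textit{for all }u\in\mathcal D .
\]

\noindent $ii)$ \textit{For $n\geq3$, a map $\Gamma:\mathcal D\to\mathbb R$ is a pointwise limit of undominated Fair Guarantees if and only if, for all $\varepsilon>0$ and all $u,v\in\mathcal D$:}

(a) \textit{$\Gamma-\varepsilon$ is a Fair Guarantee;}

(b) \textit{some share $S$ has $v(S)>\Gamma(v)-\varepsilon$ and $u(S)<\Gamma(u)+\varepsilon$;}

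(c) \textit{some two disjoint shares are both worth less than $\Gamma(u)+\varepsilon$ to $u$.}\smallskip

\textbf{Proof.} \textit{Statement} $i)$. We have $u(S)+u^*(\Omega\setminus S)=u(\Omega)$ for all $S$. So every Fair Guarantee has $\Gamma(u)+\Gamma(u^*)\leq u(\Omega)$, and one with equality everywhere is undominated.

Conversely let $\Gamma$ be undominated, and suppose the inequality is strict at $u$. Pick $\lambda>\Gamma(u)$ and $\lambda^*>\Gamma(u^*)$ with $\lambda+\lambda^*=u(\Omega)$. By Lemma 5 $i)$, every $v$ has a share $S$ with $v(S)\geq\Gamma(v)$ and $u^*(S)<\lambda^*$, that is $u(\Omega\setminus S)>\lambda$. So only the profile $(u,u)$ can prevent us from raising $\Gamma(u)$ to $\lambda$. Hence no partition has both shares worth at least $\lambda$ to $u$. The same holds for $u^*$ and $\lambda^*$.

At some position of the knife the two sides have the same value $e$ for $u$, hence the same value $u(\Omega)-e$ for $u^*$. We get $e<\lambda$ and $u(\Omega)-e<\lambda^*$, a contradiction.\smallskip

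\textit{Statement} $ii)$. Undominated Fair Guarantees satisfy the three conditions by Lemma 5. Each instance of a condition involves finitely many utilities and $\varepsilon$ is arbitrary, so the conditions pass to pointwise limits.

Conversely assume them, and fix $u_1,\dots,u_m$ and $\varepsilon>0$. Call a share \textit{high for $p$} if $u_p$ values it above $\Gamma(u_p)-\varepsilon$, and \textit{low for $p$} if $u_p$ values it below $\Gamma(u_p)+\varepsilon$. For each $p\leq m$ introduce a letter $c_p$, standing for agent $u_p$, and letters $b_{p2},\dots,b_{pn}$, standing for her opponents. For each word $\tau$ of length $n$ in these letters we choose a partition $\Pi_\tau=(S_{\tau j})_j$ such that:
\begin{enumerate}
\item $S_{\tau j}$ is high for $p$ if $\tau_j=c_p$;
\item $S_{\tau j}$ is low for $p$ if the $n-1$ letters in the other positions are $b_{p2},\dots,b_{pn}$, in some order.
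\end{enumerate}
If requirement 2 applies to no position of $\tau$, such a partition exists by (a). Otherwise it applies for a single $p$, because $2(n-1)>n$, and $\tau$ consists of $b_{p2},\dots,b_{pn}$ and one extra letter. If the extra letter repeats some $b_{pi}$, the only constraint is that two shares be low for $p$, and we use (c). If not, only the share of the extra letter is constrained. It must be low for $p$, and perhaps high for some $q$, and we use (b).

Let $N$ be the number of words, index the events $C_{\tau j}$ by words, and take the menu $Y=\mathcal C$. For a letter $d$ let $D(d)=\{C_{\tau j}:\tau_j=d\}$. The demands $D(\tau_1),\dots,D(\tau_n)$ are compatible for every word $\tau$. So we define a score by $w_0(A)=1$ if $A$ contains some $D(d)$, and $w_0(A)=1-n$ otherwise. Raise it to $w$ by Lemma 2, and choose a tour that visits $(\Pi_\tau)_\tau$ at some time $a$.

For all $z$ near $(a,0)$, the shares $\phi_z(C_{\tau j})$ still meet requirements 1 and 2. By the first, $A_{u_p}(z,\Gamma(u_p)-\varepsilon)$ contains $D(c_p)$. By the second, for $\mu$ slightly below $\Gamma(u_p)+\varepsilon$ the demands $A_{u_p}(z,\mu),D(b_{p2}),\dots,D(b_{pn})$ are incompatible. So for these $z$ and all $p$,
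\[
F_{u_p}(z,\Gamma(u_p)-\varepsilon)\geq1\quad\text{and}\quad F_{u_p}(z,\Gamma(u_p)+\varepsilon)\leq1-n .
\]
If $\nu$ puts enough of its mass on these $z$, the integrals have the same signs. Then the undominated Guarantee $\Gamma_\nu$ is within $\varepsilon$ of $\Gamma$ at each $u_p$. $\blacksquare$\smallskip

\textit{Remark 1.} Let $m(u)$ be the infimum of $\max\{u(S),u(T)\}$ over disjoint shares $S,T$. It satisfies (c), and (a) because $m\leq minMax$. It satisfies (b) because, of any two disjoint shares, one is worth at least $m(v)$ to $v$. So for $n\geq3$ the infimum of $\Gamma(u)$ over the undominated Fair Guarantees is exactly $m(u)$. For $u(S)=|S|$ this is $0$, whereas $minMax(u)=|\Omega|/n$.\smallskip

\textit{Remark 2.} Some Fair Guarantees lie below no undominated one. Take stochastically independent partitions $\Pi^1,\Pi^2,\dots$ into shares of equal measure. These shares are uniformly separated from each other and from $\varnothing$. Let $B_k$ consist of the shares of all $\Pi^l$ with $l\geq k$. Put $\Gamma_0(v_{B_k})=\max v_{B_k}$ for all $k$, and $\Gamma_0(v)=\inf v$ for all other $v$. This is feasible: use $\Pi^l$ for a large $l$. A sum of bump functions gives $u\in\mathcal D$ with $u<1$ everywhere and $u=1-1/l$ on the shares of $\Pi^l$. By Lemma 5 $i)$ an undominated $\Gamma\geq\Gamma_0$ would have $\Gamma(u)\geq1-1/k$ for all $k$, which is infeasible.

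\section{Bid and Choose for good or bad manna}

Now the domain is $\mathcal M^+$ (good manna) or $\mathcal M^-$ (bad manna). The \textit{size} of a share is given by a probability measure $\theta$ on $\Omega$ with a positive density. At each step of the Bid \& Choose rule of \cite{BM}, the remaining agents bid sizes. The lowest bidder, or the highest if the manna is bad, picks a share of that size from the remaining manna and leaves. The last agent takes what is left. The Guarantee obtained in \cite{BM} is
\[
\Gamma^\theta(u)=\sup_{t\in\Upsilon}\min_j u^\theta(t_{j-1},t_j),\qquad
u^\theta(s,s')=\inf_{\theta(T)=s}\ \sup_{\substack{S\cap T=\varnothing\\ \theta(S)=s'-s}}u(S).
\]

In this formula the worst set $T$ is chosen afresh at each step, although in a play of the rule the successive sets $T$ are nested. An agent who looks at the remaining manna before bidding can exploit this. For a share $R$ and $0\leq b\leq\theta(R)$ put
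\[
h_R(b)=\sup\{u(S):S\subseteq R,\ \theta(S)=b\}.
\]
For a partition $(T_j)$ write $R_j=T_j\cup\dots\cup T_n$, and define
\begin{equation}
\widehat\Gamma^\theta(u)=\inf_{(T_j)}\ \max_{1\leq j\leq n}h_{R_j}(\theta(T_j)). \label{hat}
\end{equation}

Call $u$ \textit{regular} if $u(S)=f(\mu_1(S),\dots,\mu_m(S))$, with $f$ continuous on $\mathbb R^m$ and the $\mu_i$ finite absolutely continuous measures. The additive and the separable utilities of \cite{BM} are regular. Regular utilities are uniformly continuous on $\mathcal B$. Let $\mathcal R^\pm$ be the set of regular members of $\mathcal M^\pm$.\smallskip

\textbf{Theorem 4}

\noindent \textit{Fix $\theta$ and one of the two signs.}

\noindent $i)$ \textit{At every $u\in\mathcal M^\pm$, the map $\Gamma^\theta$ blocks every level above $\widehat\Gamma^\theta(u)$, using opponents in $\mathcal R^\pm$.}

\noindent $ii)$ \textit{If $u\in\mathcal M^\pm$ is uniformly continuous, an agent who sees the remaining manna can secure any level below $\widehat\Gamma^\theta(u)$ in the Bid \& Choose rule. Moreover $\widehat\Gamma^\theta(u)\geq\Gamma^\theta(u)$, with equality if $n=2$.}

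\noindent $iii)$ \textit{If $n\geq3$, some $u\in\mathcal R^\pm$ has $\widehat\Gamma^\theta(u)>\Gamma^\theta(u)$.}

\noindent $iv)$ \textit{In $\mathcal R^\pm$, the only undominated Fair Guarantee above $\Gamma^\theta$ is $\widehat\Gamma^\theta$. So $\Gamma^\theta$ is undominated there if and only if $n=2$.}\smallskip

For $n\geq3$ the conjecture therefore fails in the full domains $\mathcal M^\pm$ as well. The agent in $iii)$ secures more than $\Gamma^\theta(u)$ in the very rule where all other agents keep the strategies of \cite{BM}. (In particular the remark in \cite{BM} that nobody can secure more than $\Gamma^\theta$ does not extend to adaptive bids.)\smallskip

\textbf{Proof.} \textit{Statement} $i)$. Let $\lambda>\widehat\Gamma^\theta(u)$, and take a partition $(T_j)$ with all terms of (\ref{hat}) below $\lambda$. Choose nested shares $U(s)$, $0\leq s\leq1$, with $\theta(U(s))=s$ and $U(s_j)=T_1\cup\dots\cup T_j$, where $s_j=\theta(T_1\cup\dots\cup T_j)$. Call a step $(s,s')$ \textit{poor} if all shares of size $s'-s$ outside $U(s)$ are worth less than $\lambda$ to $u$. The steps $(s_{j-1},s_j)$ are poor.

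\textit{Good manna.} A poor step stays poor if it starts later and gets shorter. Let $(t_j)\in\Upsilon$ be the greatest convex sequence below $(s_j)$. Given $j$, let $p<j$ be the last index with $t_p=s_p$. Then $t_{j-1}\geq s_p$ and $t_j-t_{j-1}=t_{p+1}-t_p\leq s_{p+1}-s_p$. So all steps of $t$ are poor.

As $\lambda>0$, there is $\rho\in(0,1/n]$ such that all steps of length at most $\rho$ are poor. Replace $t_j$ by $\max\{t_j,j\rho\}$. The sequence stays convex, and each new step has length at most $\rho$ or is part of an old step. We now have poor steps with lengths $0<a_1\leq\dots\leq a_n$. Write $U_j=U(t_j)$ and
\[
v(S)=\max_j\ \theta(S\cap U_j)/a_j .
\]
Removing a set of size $t_{j-1}$ leaves a part of $U_j$ of size at least $a_j$, so $\Gamma^\theta(v)\geq1$.

Let $S_1,\dots,S_{n-1}$ be disjoint shares worth at least $1$ to $v$. Number them so that $\theta(S_i\cap U_{j_i})\geq a_{j_i}$ with $j_1\leq\dots\leq j_{n-1}$. Then $j_i\geq i$ for all $i$. Indeed, at the first $i$ where this fails, $S_1,\dots,S_i$ would occupy a part of $U_{i-1}$ of size at least $a_1+\dots+a_{i-1}+a_{j_i}>t_{i-1}$.

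Let $k$ be the last index with $j_k\leq k$, or $k=0$ if there is none. The first $k$ shares cover $U_k$. The others have total size at least $a_{k+2}+\dots+a_n$. So the remainder lies outside $U_k$ and has size at most $a_{k+1}$. It is worth less than $\lambda$ to $u$.

\textit{Bad manna.} A poor step stays poor if it starts later and gets longer. By the same argument, the least concave sequence $(t_j)$ above $(s_j)$ has poor steps, with lengths $a_1\geq\dots\geq a_n\geq0$. Write $U_j=U(t_j)$ and
\[
v(S)=-\min_j\big\{\theta(S\setminus U_j)+\max\{0,\theta(S)-a_j\}\big\}.
\]
As before a part of $U_j$ of size $a_j$ is available at step $j$, so $\Gamma^\theta(v)=0$. Disjoint shares $S_1,\dots,S_{n-1}$ worth $0$ to $v$ can be numbered so that $S_i\subseteq U_{j_i}$ and $\theta(S_i)\leq a_{j_i}$, with $j_1\leq\dots\leq j_{n-1}$. Define $k$ as above. The first $k$ shares lie in $U_k$, and the others have total size at most $a_{k+2}+\dots+a_n$. So the remainder contains a share of size $a_{k+1}$ outside $U_k$. It is worth less than $\lambda$ to $u$.\smallskip

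\textit{Statement} $ii)$. By uniform continuity each $h_R$ is continuous. It is monotone, from $h_R(0)=0$ to $h_R(\theta(R))=u(R)$. Let $\gamma<\gamma'<\widehat\Gamma^\theta(u)$; for a good manna we may assume $\gamma\geq0$. When $R$ remains, our agent bids a size $b$ with $h_R(b)=\gamma'$. If she wins, she can pick a share worth more than $\gamma$. If another agent wins and takes $T_j$ from $R_j$, then $h_{R_j}(\theta(T_j))\leq\gamma'$. So if she is left with $T_n$, formula (\ref{hat}) gives $u(T_n)\geq\widehat\Gamma^\theta(u)$.

For a good manna her bid exists, because (\ref{hat}) applied to $(T_1,\dots,T_{j-1},R,\varnothing,\dots,\varnothing)$ gives $u(R)>\gamma'$. For a bad manna it exists unless $u(R)>\gamma'$, and then any part of $R$ is good enough.

To compare the two formulas, take $t\in\Upsilon$ and a partition $(T_j)$ with cumulated sizes $s_j$. For a good manna let $j\geq1$ be the first index with $s_j\geq t_j$, and enlarge $\Omega\setminus R_j$ to a set $T$ of size $t_{j-1}$. Every share of size $t_j-t_{j-1}$ outside $T$ is contained in a share of size $\theta(T_j)$ inside $R_j$. For a bad manna let $j\geq1$ be the first index with $s_j\leq t_j$, and shrink $\Omega\setminus R_j$ to a set $T$ of size $t_{j-1}$. Every share of size $t_j-t_{j-1}$ outside $T$ contains a share of size $\theta(T_j)$ inside $R_j$. In both cases $u^\theta(t_{j-1},t_j)\leq h_{R_j}(\theta(T_j))$. Hence $\Gamma^\theta(u)\leq\widehat\Gamma^\theta(u)$.

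For $n=2$ put $g(b)=u^\theta(b,1)$. Then $\Gamma^\theta(u)=\max_b\min\{h_\Omega(b),g(b)\}$ and $\widehat\Gamma^\theta(u)=\min_b\max\{h_\Omega(b),g(b)\}$. The two functions are continuous and monotone, and run between $0$ and $u(\Omega)$ in opposite directions. So both numbers equal their value at a crossing point.\smallskip

\textit{Statement} $iii)$. Split $\Omega$ into two commodities, and let $x,y$ be the sizes of the two parts of a share. We rescale $\theta$, and the sequences $t$ with it.

\textit{Good manna.} Let the total amounts be $4$ and $5n-4$, and let
\[
u=\max\{\min\{x,y/3\},\ y/5\}.
\]
Suppose some partition has all terms of (\ref{hat}) below $1$. Then $y(T_j)<5$ for all $j$, so $y(R_{n-1})>6$. Let $k\geq1$ be the last index with $x(R_k)\geq1$. For $j\leq\min\{k,n-1\}$ the share $R_j$ contains the bundle $(1,3)$, so $\theta(T_j)<4$. If $k<n$, the total size is below $4k+1+5(n-k)\leq5n$. If $k=n$, then $y(T_n)<3$ and the total size is below $4(n-1)+7\leq5n$. Both are impossible, so $\widehat\Gamma^\theta(u)\geq1$.

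Now suppose $u^\theta(t_{j-1},t_j)\geq\lambda>4/5$ for all $j$. As $u\leq(x+y)/4$ we have $t_1\geq4\lambda$. At each later step the set $T$ can leave less than $\lambda$ of the first commodity, so $t_j-t_{j-1}\geq5\lambda$. At the last step $T$ can instead take as much as possible of the second commodity, and $u\leq y/3$ gives $5n-4-t_{n-1}\geq3\lambda$. Adding up, $(4+5(n-2)+3)\lambda\leq5n-4$. So $\Gamma^\theta(u)\leq\frac{5n-4}{5n-3}<1$.

\textit{Bad manna.} Let the total amounts be $2$ and $2n-1$, and let
\[
u=-\max\{x,\ y/2\}.
\]
Suppose some partition has all terms of (\ref{hat}) below $-1$. Each $T_j$ has $x>1$ or $y>2$, and at most one has $x>1$. So for $j<n$ we have $y(R_j)>2$, hence $\theta(T_j)>2+\min\{1,x(R_j)\}$. If $x(T_n)>1$, the total size exceeds $3(n-1)+1\geq2n+1$. Otherwise $\theta(T_n)>2$, and the total size exceeds $3+2(n-1)=2n+1$. Both are impossible, so $\widehat\Gamma^\theta(u)\geq-1$.

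Now suppose $u^\theta(t_{j-1},t_j)\geq-\lambda$ for all $j$, with $1\leq\lambda<2$. Then $t_1\leq3\lambda$. Letting $T$ take as much as possible of the first commodity gives $t_j\leq2\lambda+\max\{t_{j-1},2\}$, so $t_{n-1}\leq(2n-1)\lambda$. The last share can contain the amount $\min\{2,t_n-t_{n-1}\}$ of the first commodity, so $t_n-t_{n-1}\leq\lambda$. Hence $2n+1\leq2n\lambda$, and $\Gamma^\theta(u)\leq-\frac{2n+1}{2n}<-1$.\smallskip

\textit{Statement} $iv)$. For finitely many finite non atomic measures $\mu_i$, the set of matrices $(\mu_i(S_j))$ obtained from all partitions is compact (\cite{DS}). So at a regular profile the set of feasible utility vectors is compact. By $ii)$, $\widehat\Gamma^\theta$ is then a Fair Guarantee in $\mathcal R^\pm$ above $\Gamma^\theta$. By $i)$ and Lemma 1 it is the largest one. The last assertion follows from $ii)$ and $iii)$. $\blacksquare$

\section{Concluding comments}

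\paragraph{Comparing the two improvements of minMax}

The Guarantee of Theorem 1 has a short formula, and its rule asks each agent for one bit and at most $n-1$ points. With unrestricted shares and $n\geq3$, however, we proved its optimality only at the utilities listed in statement $iii)$. The Guarantee of Theorem 2 is optimal everywhere. But its score is defined by a limit, its shares are complicated sets, and we implement it only by direct revelation.

\paragraph{Two open questions}

1) For $n\geq3$ and unrestricted shares, can a rule as simple as the Two Way Knife implement an undominated Guarantee above $minMax$?

2) For $n\geq3$, Theorem 3 describes the undominated Guarantees only up to pointwise limits. Is there a useful exact description, like the duality equation for two agents?

\section{Appendix: proof of Lemma 4}

Here $E=\{1,\dots,n\}\times X^{n-1}$, and we call the last $n-1$ coordinates $x_2,\dots,x_n$.\smallskip

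1) \textit{A knife that turns as it moves.} In the Gaussian plane $X$ put $H_0=\varnothing$, $H_1=X$, and
\[
H_s=\{(p,q):p+sq\leq\tan(\pi(s-\tfrac12))\}\quad\text{for }0<s<1 .
\]
The path $s\mapsto H_s$ is continuous, so the family $\mathcal H$ of all $H_s$ and their complements is compact. No two of the boundary lines are parallel, so two disjoint non null members of $\mathcal H$ are complementary. Hence the complement of a union of disjoint members of $\mathcal H$ is in $\mathcal H$.\smallskip

2) \textit{The menu.} A \textit{$k$-section} of an event is a subset of $X$ obtained by fixing all coordinates except $x_k$. Let $Y$ be the set of events of probability $1/n$ such that, for each $k$, almost all their $k$-sections are in $\mathcal H$. Clearly $\mathcal C\subseteq Y$. By step 1, $Y$ contains the complement of the union of any $n-1$ disjoint members.

The set $Y$ is closed: if events converge, then by Fubini's theorem almost all their sections converge along a subsequence. As the space of events is complete, it remains to check that $Y$ is totally bounded. Fix $\varepsilon>0$, and let $\mathcal G$ be the finite algebra generated by an $\varepsilon/2$-net of $\mathcal H$. For $H\in\mathcal H$, the indicator $1_H$ is within $\varepsilon$ in $L^1$ of its conditional expectation given $\mathcal G$. Let $M_k$ apply this conditional expectation in the coordinate $x_k$. Then $\|1_T-M_k1_T\|_1\leq\varepsilon$ for all $T\in Y$. As the $M_k$ are contractions,
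\[
\|1_T-M_2\cdots M_n1_T\|_1\leq(n-1)\varepsilon .
\]
The functions $M_2\cdots M_n1_T$ lie in a bounded subset of a finite dimensional space. So $Y$ is totally bounded, and it is a menu.\smallskip

3) \textit{Lists and moves.} A \textit{$k$-list} is a set of $k$ disjoint members of $Y$ that do not depend on $x_2,\dots,x_k$. Thus $\mathcal C$ is an $n$-list. For $k\geq2$, a \textit{move} picks two members $S,T$ of a $k$-list and a number $s\in[0,1]$, and forms
\[
S(s)=(S\cap\{x_k\notin H_s\})\cup(T\cap\{x_k\in H_s\}),\qquad T(s)=(S\cup T)\setminus S(s).
\]
Both events have probability $1/n$. Their $k$-sections are $\varnothing$, $H_s$ or its complement, and their other sections are sections of $S$ or of $T$. So both are in $Y$. The move \textit{offers} $S(s)$, and \textit{leaves} the $(k-1)$-list in which $S$ and $T$ are replaced by $T(s)$. Note that $S(0)=S$ and $S(1)=T$.

A demand is \textit{safe} at a $1$-list if it contains its member. It is safe at a $k$-list, $k\geq2$, if for every move it contains the event offered or is safe at the list left. We need three facts.

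($\alpha$) Safety is preserved under limits of lists. This follows by induction on $k$, since demands are closed and each move depends continuously on the list.

($\beta$) A safe demand that does not contain a member $S$ of the list stays safe when $S$ is deleted: take $s=0$. In particular a safe demand contains at least one member of the list.

($\gamma$) An unavoidable demand is safe at $\mathcal C$. Otherwise $n-1$ successive moves would produce a partition of $E$ into members of $Y$, none of them in the demand.\smallskip

4) \textit{Compatibility.} We prove the following by induction on $k$. If each of $k$ demands is safe at a $k$-list or contains the whole list, then the union of the list has a partition with one part in each demand. By ($\gamma$), the case of the list $\mathcal C$ is the Lemma. The case $k=1$ is trivial.

Suppose first that some member $S$ of the list is in no demand. Then all the demands are safe, and by ($\beta$) some other member $T$ is in one of them. Let $s>0$ be the first time at which $S(s)$ belongs to a demand, and assign $S(s)$ to such a demand. At all earlier times every demand is safe at the list left, so by ($\alpha$) this is true at time $s$ too. The induction hypothesis applies to the other $k-1$ demands.

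Suppose now that each member of the list is in some demand. For a set $J$ of members, let $L(J)$ be the set of indices of the demands meeting $J$. Choose a minimal non empty $J$ with $|L(J)|\leq|J|$; the whole list satisfies this inequality. By minimality, or by our assumption if $|J|=1$, we have $|L(J')|\geq|J'|$ for all $J'\subseteq J$. Hall's theorem then matches the demands indexed by $L(J)$ one-to-one with the members of $J$, each demand to a member it contains. The other demands, if any, contain no member of $J$. So they are safe at the list, and by ($\beta$) they stay safe when $J$ is deleted. The induction hypothesis applies to them. $\blacksquare$

\end{document}
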